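\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal{F}}

\title{Simple and Tight Bounds for 2D Orthogonal Fractional Cascading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fractional cascading speeds up the search for one value in many sorted lists. In its two-dimensional orthogonal version, the vertices of a bounded-degree graph carry axis-aligned planar subdivisions of total complexity $n$, and a query asks to locate one point at all $k$ vertices of a connected subgraph. Afshani and Cheng (FOCS 2020) achieved $O(\log n+k\sqrt{\log n})$ query time with linear space. For paths in a tree they achieved $O(\log n+k+\min\{k\sqrt{\log n},\alpha(n)\sqrt{k}\log n\})$, where $\alpha$ is an inverse Ackermann function. They also proved pointer machine lower bounds that match up to the factor $\alpha(n)$.

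We give short proofs of these upper and lower bounds. The data structures need only a plane sweep and Chazelle's planar rectangle stabbing structure, and the lower bounds all come from one family of planar grids. The simpler argument also removes the factor $\alpha(n)$, which settles a question of Afshani and Cheng.
\end{abstract}

\section{Introduction}

Suppose that every vertex of a bounded-degree graph holds a sorted list, and that the lists have total length $n$. The fractional cascading technique of Chazelle and Guibas~\cite{cg86} uses linear space and finds the position of a query value in the lists of $k$ connected vertices in $O(\log n+k)$ time.

It is natural to replace the lists by planar subdivisions and the value by a point. For arbitrary subdivisions, Chazelle and Liu~\cite{cl04} proved that a comparable query time requires nearly quadratic space on a pointer machine. Afshani and Cheng~\cite{ac20} discovered that axis-aligned subdivisions behave much better, and determined the query time achievable with linear space up to an inverse Ackermann factor. In this paper we prove their bounds by a shorter route, on which that factor does not arise.

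\paragraph{The problem definition}
The input is a connected \emph{catalog graph} $G$ of bounded degree, with an axis-aligned planar subdivision at each vertex. Its \emph{complexity} $n$ counts the vertices, edges and faces of all the subdivisions, so $G$ has at most $n$ vertices. A query consists of a point $q$ and a connected subgraph $\pi$ with $k=|\pi|$ vertices. For each vertex of $\pi$, we must report the face containing $q$. Logarithms are binary, and $L=\log n$ throughout.

We work on a pointer machine. The memory consists of nodes of constant size, each having at most two pointers and naming at most one face. Every vertex of $G$ has its own node, called its \emph{record}. A query starts by visiting the records of $\pi$, reaches other nodes by following pointers, and reports a face by visiting a node that names it. It may leave temporary notes in records, which it erases when it ends. Our upper bounds count all operations, whereas our lower bounds count only visited nodes.

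\subsection{Related Work}

The closest work is~\cite{ac20}, and we know of no other proof of its results. For paths in trees, it treats three ranges of the path length separately. The difficult range lies between $\log n$ and $\log^2 n$. There it combines intersection sensitive cuttings~\cite{bs95}, three-dimensional rectangle stabbing and a recursion on the height of the tree. It then reduces the space by repeated bootstrapping, which is the source of the factor $\alpha(n)$. Its lower bounds use three hard instances of rectangle stabbing, in dimension three and higher, together with a framework of Afshani~\cite{a12}.

Other forms of iterated search have been studied since. Chan and Zheng~\cite{cz24} treat arrangements of lines with quadratic space. Afshani, Nekrich and Staals~\cite{ans25} treat lower envelopes of planes, using hierarchies of convex polytopes.

We rely on several earlier ideas. As in~\cite{ac20}, which builds on~\cite{aal12,clp11}, we coarsen the subdivisions and search many coarse subdivisions with one stabbing query. Our structure for general graphs is essentially that of~\cite{ac20}, with walks in place of paths. We arrange the coarsenings in a hierarchy in the manner of Kirkpatrick~\cite{k83}. Their existence follows from~\cite{bs95}, but we construct them directly, by splitting and merging as in multiversion B-trees~\cite{bgosw96}. We partition trees by a multiway form of heavy path decomposition~\cite{st83}; such a form is used, for example, in~\cite{cdgp23}. In the lower bounds, counting nearby pairs of output elements is due to Afshani~\cite{a12}. Grids with geometrically varying aspect ratios, on a tree that alternates branching and non-branching stretches, come from~\cite{ac20}.

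\subsection{Our Results}

\begin{theorem}\label{thm:upper}
With $O(n)$ space, queries can be answered in worst-case time
\begin{enumerate}
\item[(a)] $O(\log n+k+\min\{k\sqrt{\log n},\sqrt{k}\log n\})$, if $G$ is a tree and $\pi$ is a path;
\item[(b)] $O(\log n+k\sqrt{\log n})$ in general.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\rho(k)=\min\{\sqrt L,L/\sqrt k\}$. For all large $n$ and each integer $k$ in the stated range, there are inputs of complexity at most $n$ as follows.
\begin{enumerate}
\item[(a)] For $\sqrt L\le k\le L^2$: a binary tree with $k$ levels on which every structure of size $O(n2^{\rho(k)/64})$ needs $\Omega(\min\{k\sqrt{\log n},\sqrt k\log n\})$ time for some root-to-leaf query.
\item[(b)] For $\sqrt L\le k\le n^{1/4}$: a binary tree on which every structure of size $O(n2^{\sqrt L/64})$ needs $\Omega(k\sqrt{\log n})$ time for some subtree query with $\Theta(k)$ vertices. The same holds for path queries in a graph of bounded degree.
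\end{enumerate}
\end{theorem}

Theorem~\ref{thm:upper}(a) is also tight outside the range of Theorem~\ref{thm:lower}(a). For $k>L^2$ it gives $O(k)$, the size of the output. For $k<\sqrt L$ it gives $O(\log n)$. This is optimal because one subdivision may have $\Omega(n)$ faces, while only $O(k2^Q)$ nodes lie within $Q$ pointers of $k$ records.

The main new step is an observation about space. After $s$ rounds of coarsening, the subdivisions have total size $O(n/4^s)$, so we can store each of them $2^s$ times in $O(n/2^s)$ space. Since this is summable, we can do it \emph{for every $s$ at once}. In a tree, $2^s$ copies suffice to search any path with $O(1+L/s+k/L)$ planar stabbing queries. Undoing the coarsening costs $O(s)$ per vertex, so each query simply picks its best $s$. This replaces the three-dimensional stabbing, the recursion and the bootstrapping. For the lower bounds, we choose $\pi$ at random and argue directly in the plane, so that one construction covers all cases.

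\section{Preliminaries}

\subsection{Geometric Preliminaries}\label{sec:geom}

As usual, the subdivisions and query points lie in a common bounding box. A point on an edge is assigned to the face immediately to its upper right. A \emph{tiling} is a partition of the box into \emph{tiles} of the form $[x,x')\times[y,y')$. The standard vertical decomposition refines the subdivision at a vertex $v$ into a tiling $A_v^0$ whose tiles point to their faces, and $\sum_v|A_v^0|=O(n)$.

\begin{lemma}\label{lem:coarsen}
For every tiling $A$ with $m\ge8$ tiles, there is a tiling $A'$ with at most $m/4$ tiles, each of which meets $O(1)$ tiles of $A$.
\end{lemma}

\begin{proof}
Let $B=144$. Sweep a vertical line across the box from left to right, stopping wherever a tile of $A$ begins. We keep the line partitioned into half-open intervals called \emph{windows}. Each window has a list that includes all tiles it has met. Start with one window and an empty list, and do the following at each stop.
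\begin{enumerate}
\item For each tile that begins here and contains two or more windows, replace those windows by their union, a new window with an empty list.
\item Add each tile that begins here to the lists of the windows it meets. By step~1, it meets at most three.
\item Cut each window whose list has length $\ell\ge2B$ into at most $\lceil\ell/B\rceil$ new windows, each currently meeting at most $B$ tiles. Those tiles form its list.
\end{enumerate}
A window made in step~1 meets only the tile that contains it, so all lists are up to date after step~2. Step~3 is then possible because the window is covered by at most $\ell$ tiles, which meet the line in disjoint intervals.

A window $I$ that exists from abscissa $x$ to abscissa $x'>x$ contributes the tile $[x,x')\times I$ to $A'$. These tiles partition the box. Each meets fewer than $2B$ tiles of $A$, since all lists are shorter than $2B$ between stops.

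It remains to count windows. Step~2 makes at most $3m$ additions in total. A window cut in step~3 has received at least $\ell-B$ of them, and $\lceil\ell/B\rceil\le3(\ell-B)/B$ for $\ell\ge2B$. So step~3 creates at most $9m/B$ windows. Each merge in step~1 lowers the number of current windows, and only step~3 raises it, so there are at most $9m/B$ merges. Hence $|A'|\le1+18m/B=1+m/8\le m/4$.
\end{proof}

At each vertex $v$, apply the lemma repeatedly to obtain tilings $A_v^0,A_v^1,\dots$, stopping when fewer than eight tiles remain. Call $v$ \emph{$s$-active} if $A_v^s$ exists. In that case
\begin{equation}\label{eq:decay}
|A_v^s|\le4^{-s}|A_v^0|.
\end{equation}
The record of $v$ points to a list of its levels, starting from level~$0$, and each tile points to the $O(1)$ tiles it meets one level down. These hierarchies take $O(n)$ space in total.

Let $s\ge1$. If we know the tile of $A_v^s$ containing $q$, we can descend to the face containing $q$ in $O(s)$ time. If $v$ is not $s$-active, then in $O(s)$ time we can detect this, scan its last level and descend from there. Thus, \emph{at a cost of $O(ks)$, a query reduces to locating $q$ in $A_v^s$ for the $s$-active vertices $v$ of $\pi$.}

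\subsection{Rectangle Stabbing}

The following classical result is the only data structure we use as a black box.

\begin{theorem}[Chazelle~\cite{c86}]\label{thm:stab}
Any $m\ge1$ axis-aligned rectangles in the plane can be stored on a pointer machine in $O(m)$ space, so that the $j$ rectangles containing a query point can be reported in $O(1+\log m+j)$ time.
\end{theorem}

For a set $F$ of $O(L)$ vertices, let $D_s(F)$ be this structure built on the tiles of $A_v^s$ for all $s$-active $v\in F$. If there is no such vertex, we store nothing. To \emph{probe} $D_s(F)$ is to query it with $q$ and note each tile found in the record of its vertex. Each tiling contributes one tile,\footnote{One may store the closures of the tiles. At most four per tiling contain $q$, and the extra ones are discarded.} so a probe takes $O(L)$ time.

\begin{lemma}\label{lem:space}
Let $\F$ be a family of such sets, possibly with repetitions, in which every vertex occurs at most $2^s$ times. Then the structures $D_s(F)$, $F\in\F$, take $O(n/2^s)$ space in total.
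\end{lemma}

\begin{proof}
By~\eqref{eq:decay}, they store at most $2^s\sum_v4^{-s}|A_v^0|=O(n/2^s)$ rectangles.
\end{proof}

\subsection{A Pointer Machine Lower Bound Framework}

We use a form of Afshani's counting argument~\cite{a12}, which we prove by walking around a tree.

\begin{lemma}\label{lem:count}
Let $G$ be a rooted binary tree, and let $(q,\pi)$ be a random query in which $\pi$ always contains the root. Suppose that some faces are marked, that every answer includes exactly $t\ge2$ marked faces, and that any two distinct marked faces are both in the answer with probability at most $\delta$. If a structure with $S$ nodes answers each of these queries by visiting at most $Q$ nodes, then
\[
16^{4Q/t+1}\ge\frac{t}{2\delta S}.
\]
\end{lemma}

\begin{proof}
Add pointers from each record to the records of its children, so that all out-degrees are at most four. Let $\Delta=4Q/t$. Call an ordered pair of distinct marked faces \emph{close} if there is a node from which nodes naming both faces can be reached, each by at most $\Delta$ pointers. Fewer than $4^{\Delta+1}$ nodes can be reached in this way from one node, so there are at most $16^{\Delta+1}S$ close pairs.

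Fix a query. Thanks to the added pointers, its visited nodes are spanned by a tree of pointers directed away from the record of the root. A closed depth-first tour of this tree has fewer than $2Q$ steps. Cut the tour cyclically into $t$ arcs, at the first appearance of each marked face of the answer. At least $t/2$ arcs have at most $\Delta$ steps. Both ends of such an arc are within $\Delta$ pointers of their lowest common ancestor, so their faces form a close pair. Different arcs start at different faces. Thus every answer includes at least $t/2$ close pairs, and taking expectations gives $t/2\le16^{\Delta+1}S\delta$.
\end{proof}

\section{Path Queries on Catalog Trees}

\subsection{The Upper Bound}

\begin{lemma}\label{lem:tree}
Path queries on a catalog tree can be answered in $O(k+\sqrt k\log n)$ time with $O(n)$ space.
\end{lemma}

\begin{proof}
Root the tree, and let $w(v)\le n$ be the number of vertices in the subtree of $v$. For each $s=1,\dots,\lceil L\rceil$, give every vertex $v$ the label
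\[
\left(\left\lfloor\frac{\log w(v)}{s}\right\rfloor,\ \left\lfloor\frac{\operatorname{depth}(v)}{L}\right\rfloor\right).
\]
Deleting the edges whose ends have different labels splits the tree into rooted \emph{clusters}, each with at most $\lceil L\rceil$ levels. Consider a cluster whose label has first coordinate $i$. In the original tree, its leaves have disjoint subtrees with at least $2^{is}$ vertices each. These lie in the subtree of its root, which has fewer than $2^{(i+1)s}$ vertices. So the cluster has fewer than $2^s$ leaves.

Build $D_s(F)$ for every root-to-leaf path $F$ of every cluster. Each vertex lies on fewer than $2^s$ of these paths, so by Lemma~\ref{lem:space} the space over all $s$ is $\sum_sO(n/2^s)=O(n)$. Each $s$-active vertex stores, at level $s$ of its hierarchy, a pointer to $D_s(F)$ for one such path $F$ through it.

To answer a query, set $s=\lceil L/\sqrt k\rceil$. Split $\pi$ at its highest vertex into two paths, and scan each from the bottom up. At an $s$-active vertex whose tile at level $s$ is not yet known, probe the structure it points to. This finds the tiles of that vertex and of all its $s$-active ancestors in its cluster. Hence each scan makes at most one probe per cluster.

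Both coordinates of the label are monotone along a scan. The first changes at most $L/s$ times, and the second at most $1+k/L$ times. So there are $O(1+L/s+k/L)$ probes. Including the scans and the descents of Section~\ref{sec:geom}, the time is
\[
O\left(L+\frac{L^2}{s}+k+ks\right)=O\bigl(k+\sqrt k\,L\bigr).\qedhere
\]
\end{proof}

The other branch of the minimum in Theorem~\ref{thm:upper}(a) holds for all catalog graphs, and is proved in Section~\ref{sec:graphupper}.

\subsection{The Lower Bound}

We allow the query to be a union of $b$ paths, so that the same construction serves in the next section. Theorem~\ref{thm:lower}(a) is the case $b=1$, $h=k$.

\begin{lemma}\label{lem:hard}
Let $n$ be large, let $h$ be an integer with $\frac12\sqrt L\le h\le L^2$, and let $b$ be a power of two with $1\le b\le n^{1/4}$. Put $\rho=\rho(h)$. There is a binary catalog tree $T$, with $h+\log b$ levels and complexity at most $n$, on which every structure of size $O(n2^{\rho/64})$ needs $\Omega(|\pi|\rho)$ time for some query $(q,\pi)$. Here $\pi$ is a union of $b$ root-to-leaf paths and $|\pi|=bh+b-1$.
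\end{lemma}

\begin{proof}
Let $r=\lfloor\rho/32\rfloor$ and $m=\lfloor L/(4\rho)\rfloor$. Since $L/\rho=\max\{\sqrt L,\sqrt h\}$, for large $n$ we have $m\ge L/(8\rho)$ and
\begin{equation}\label{eq:par}
r\le m\le\frac h2,\qquad rm\le\frac{L}{128},\qquad
r\left\lceil\frac hm\right\rceil\le\frac{2rh}{m}\le\frac{\rho^2h}{2L}\le\frac L2.
\end{equation}

\emph{The tree.}
Let $U$ be the tree with depths $0,\dots,h-1$ in which a vertex of depth $i<h-1$ has two children if $(i\bmod m)<r$, and one child otherwise. Any $m$ consecutive downward steps involve exactly $r$ binary choices. By~\eqref{eq:par}, a root-to-leaf path involves at most $L/2$. To form $T$, take a complete binary tree with $b$ leaves and make each leaf the root of a copy of $U$. Then $|T|\le b+bh\sqrt n=o(n)$.

\emph{The query.}
Choose a leaf in each copy of $U$, making all binary choices with independent fair coins. Let $\pi$ be the union of the paths from the root of $T$ to these leaves. Independently, let $q$ be uniform in the unit square.

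Mark the vertices whose depth $i$ in their copy of $U$ is at least $m$, and give such a vertex $v$ the color $c(v)=i\bmod m$. For marked $v$, the probability $p_v=\Pr[v\in\pi]$ is a power of two with $n^{-1/2}\le p_v\le2^{-r}$. Every $\pi$ has exactly $t=b(h-m)\ge|\pi|/4$ marked vertices, so these probabilities sum to $t$. For large $n$ we have $t\ge2$.

\emph{The subdivisions.}
Let $N$ be the power of two with $n/40<Nt\le n/20$. At a marked vertex $v$, divide the unit square into a uniform grid with
\[
2^{rc(v)}\text{ columns}\qquad\text{and}\qquad Np_v2^{-rc(v)}\text{ rows},
\]
and mark its cells. The number of rows is an integer: it is a power of two, and since $t\le n^{1/4}L^2$, it is at least $n^{1/4-1/128}/(40L^2)\ge1$. Every other vertex gets the undivided square. A grid has complexity at most ten times its number of cells, so the total complexity is at most $10(Nt+|T|)\le n$. A cell at a marked vertex $v$ has area $1/(Np_v)$, so it is in the answer with probability exactly $1/N$.

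\emph{Pairs of faces.}
We claim that distinct marked faces $f$ at $u$ and $g$ at $v$ are both in the answer with probability at most $2^{-r}/N$. This is clear if $u=v$. Otherwise, by symmetry, one of the two cases below applies. Condition on $f$ being in the answer, that is, on $u\in\pi$ and $q\in f$.
\begin{itemize}
\item Suppose $c(u)<c(v)$. Then $g$ is at least $2^r$ times narrower than $f$, and $q$ is uniform in $f$. So $q\in g$ with probability at most $2^{-r}$.
\item Suppose $c(u)=c(v)$ and $v$ is at least as deep as $u$. If they lie in different copies of $U$, then $v\in\pi$ with probability $p_v\le2^{-r}$. If they lie in the same copy, then $v$ can be in $\pi$ only if it is a descendant of $u$. It is then at least $m$ steps below $u$, so again $v\in\pi$ with probability at most $2^{-r}$.
\end{itemize}
This proves the claim.

For a structure of size $S=O(n2^{\rho/64})$, Lemma~\ref{lem:count} with $\delta=2^{-r}/N$ now gives
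\[
16^{4Q/t+1}\ge\frac{2^rNt}{2S}\ge\frac{2^rn}{80S}=\Omega\bigl(2^{\rho/64}\bigr).
\]
Thus $\rho=O(1+Q/t)$. Since $Q\ge t$, we conclude that $Q=\Omega(t\rho)=\Omega(|\pi|\rho)$.
\end{proof}

\section{Subgraph Queries on Catalog Graphs}

\subsection{The Upper Bound}\label{sec:graphupper}

\begin{lemma}\label{lem:graph}
Connected subgraph queries on a catalog graph of bounded degree can be answered in $O(\log n+k\sqrt{\log n})$ time with $O(n)$ space.
\end{lemma}

\begin{proof}
Let the constant $d\ge2$ bound the degrees, and let $\ell=\lceil\sqrt L\rceil$. Call a walk \emph{short} if it has at most $\ell$ entries. A vertex lies on at most $\ell^2d^\ell$ short walks: choose the length, the position of the vertex, and the steps before and after it. Put $s=\lceil\log(\ell^2d^\ell)\rceil=O(\sqrt L)$.

Every $s$-active vertex stores a trie of the short walks that start at it, and the trie node of a walk $F$ points to $D_s(F)$. These structures take $O(n)$ space by Lemma~\ref{lem:space}. So do the tries, since each of their nodes has its own nonempty structure.

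Given a query, use depth-first search to find a walk with fewer than $2k$ entries that visits exactly the vertices of $\pi$. Scan this walk. On reaching an $s$-active vertex, take the subwalk $F$ of the next $\ell$ entries starting there, or all remaining entries if there are fewer. Look up $F$ in the trie, probe $D_s(F)$, and resume the scan after $F$. This finds the tile at level $s$ for every $s$-active vertex of $\pi$, using at most $1+2k/\ell$ probes. With the descents, the time is $O(L+kL/\ell+ks)=O(L+k\sqrt L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Part (b) is Lemma~\ref{lem:graph}. For part (a), store the structures of both Lemma~\ref{lem:tree} and Lemma~\ref{lem:graph}. Use the former when $k>L$ and the latter otherwise.
\end{proof}

\subsection{The Lower Bound}

Lemma~\ref{lem:hard} gives the bound $\Omega(|\pi|\sqrt{\log n})$ whenever $h\le L$. The choice $b=2^h$, with $h\le L/4$, recovers the heights and numbers of leaves considered in~\cite{ac20}.

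\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Apply Lemma~\ref{lem:hard} with $h=\lceil\sqrt L\rceil$, and with $b$ the largest power of two not exceeding $k/h$. Then $\rho=\sqrt L$ and $|\pi|=\Theta(k)$, which proves the claim for subtrees.

For paths, we use Sekanina's observation~\cite{s60} that the vertices of a tree can be ordered so that consecutive ones are at distance at most three. Indeed, by induction there is such an order that starts at the root and ends at the root or one of its children: list the root, and then the reversed order of each child's subtree in turn.

Now let $G$ have the same vertices and subdivisions as $T$, with an edge between any two vertices at distance at most three in $T$. Then $G$ has bounded degree, and every subtree of $T$ has the same vertex set as some path of $G$. A structure for path queries on $G$ therefore answers subtree queries on $T$ with the same number of visited nodes, and the lower bound carries over.
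\end{proof}

\section{Open Problems}

Our query algorithms inspect $\pi$ before they search. Afshani, Nekrich and Staals~\cite{ans25} consider a setting in which $\pi$ is revealed one vertex at a time, and it would be interesting to know whether Theorem~\ref{thm:upper} holds there. We have also not addressed the questions in~\cite{ac20} on updates, higher dimensions and other models of computation.

\begin{thebibliography}{99}

\bibitem{a12}
P.~Afshani.
Improved pointer machine and I/O lower bounds for simplex range reporting and related problems.
In \emph{Proc.\ SoCG}, pages 339--346, 2012.

\bibitem{aal12}
P.~Afshani, L.~Arge, and K.~G. Larsen.
Higher-dimensional orthogonal range reporting and rectangle stabbing in the pointer machine model.
In \emph{Proc.\ SoCG}, pages 323--332, 2012.

\bibitem{ac20}
P.~Afshani and P.~Cheng.
2D fractional cascading on axis-aligned planar subdivisions.
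arXiv:2009.05541, 2020. Conference version in \emph{Proc.\ FOCS}, 2020.

\bibitem{ans25}
P.~Afshani, Y.~Nekrich, and F.~Staals.
Convexity helps iterated search in 3D.
In \emph{Proc.\ SoCG}, 2025. arXiv:2504.07545.

\bibitem{bgosw96}
B.~Becker, S.~Gschwind, T.~Ohler, B.~Seeger, and P.~Widmayer.
An asymptotically optimal multiversion B-tree.
\emph{The VLDB Journal}, 5(4):264--275, 1996.

\bibitem{clp11}
T.~M. Chan, K.~G. Larsen, and M.~P\u{a}tra\c{s}cu.
Orthogonal range searching on the RAM, revisited.
In \emph{Proc.\ SoCG}, pages 1--10, 2011.

\bibitem{cz24}
T.~M. Chan and D.~W. Zheng.
Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees.
\emph{ACM Transactions on Algorithms}, 2024. arXiv:2111.03744.

\bibitem{cdgp23}
P.~Charalampopoulos, B.~Dudek, P.~Gawrychowski, and K.~Pokorski.
Optimal heaviest induced ancestors.
arXiv:2302.01373, 2023.

\bibitem{c86}
B.~Chazelle.
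Filtering search: A new approach to query-answering.
\emph{SIAM Journal on Computing}, 15(3):703--724, 1986.

\bibitem{cg86}
B.~Chazelle and L.~J. Guibas.
Fractional cascading: I. A data structuring technique.
\emph{Algorithmica}, 1:133--162, 1986.

\bibitem{cl04}
B.~Chazelle and D.~Liu.
Lower bounds for intersection searching and fractional cascading in higher dimension.
\emph{Journal of Computer and System Sciences}, 68(2):269--284, 2004.

\bibitem{bs95}
M.~de~Berg and O.~Schwarzkopf.
Cuttings and applications.
\emph{International Journal of Computational Geometry \& Applications}, 5(4):343--355, 1995.

\bibitem{k83}
D.~Kirkpatrick.
Optimal search in planar subdivisions.
\emph{SIAM Journal on Computing}, 12(1):28--35, 1983.

\bibitem{s60}
M.~Sekanina.
On an ordering of the set of vertices of a connected graph.
\emph{Publ.\ Fac.\ Sci.\ Univ.\ Brno}, 412:137--142, 1960.

\bibitem{st83}
D.~D. Sleator and R.~E. Tarjan.
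A data structure for dynamic trees.
\emph{Journal of Computer and System Sciences}, 26(3):362--391, 1983.

\end{thebibliography}

\end{document}
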